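\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[all]{xy}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lm}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Spec}{Spec}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\fe}{\mathfrak{e}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\fm}{\mathfrak{m}}

\title{A del Pezzo fibration of degree 4 with pliability three}
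\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ahmadinezhad constructed a family of nonrational del Pezzo fibrations of degree 4 over $\PP^1$ whose pliability is at least three. We prove that the pliability of a general member is exactly three. A count of moduli shows that the midpoint of any link to a new model has at least three anticanonical sections and few singular points. We then classify the fibrewise models that admit such a midpoint.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The minimal model programme turns a uniruled threefold into a Mori fibre space, and any two outcomes are joined by a chain of Sarkisov links \cite{Cor95}. Links can often be written down explicitly. It is much harder to prove that a list of models is complete. This is especially so for fibrations, since each of their infinitely many fibrewise models could be the start of a new link.

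\begin{defi}[\cite{CM}]
Two Mori fibre spaces are \emph{square birational} if some birational map between them covers a birational map of the bases and is an isomorphism on generic fibres. The \emph{pliability} of a variety is the number of Mori fibre spaces birational to it, up to this equivalence.
\end{defi}

Pliability one is known for many Fano threefolds and del Pezzo fibrations of degree at most 3, see \cite{CPR,Puk}. Pliability two occurs for certain singular quartics \cite{CM} and double quadric cones \cite{Gri}, and pliability three for certain Fano weighted complete intersections \cite{Oka}. A del Pezzo fibration of degree 4 is always birational to a conic bundle \cite{Ale}. Its models \emph{over the given base} were determined by Shramov and Trepalin \cite{ST}, building on \cite{Isk}, but this says nothing about links that change the base.

Ahmadinezhad \cite{Ahm} found such links for the threefold $X$ below. He proved that $X$ is not rational and has pliability at least three. We determine the pliability.

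\begin{theorem}\label{main}
Let $M$ be the tautological class and $L$ the fibre class on the scroll $\operatorname{Proj}_{\PP^1}(\cO\oplus\cO(1)\oplus\cO(2)\oplus\cO(3)^{2})$. Let $X$ be the intersection of general members of $|2M-3L|$ and $|2M-2L|$. Let $V$ be its birational model \eqref{V}, a double cover of $\PP^1\times\PP^2$ with one $cA_2$ point. Then every Mori fibre space birational to $X$ is square birational to exactly one of
\begin{enumerate}[(1)]
\item the del Pezzo fibration $X\to\PP^1$ of degree 4,
\item the del Pezzo fibration $V\to\PP^1$ of degree 2,
\item the conic bundle $V\to\PP^2$.
\end{enumerate}
Thus $X$ has pliability three. In particular, it is not birational to a $\Q$-factorial terminal Fano threefold of Picard number one.
\end{theorem}

The models and maps constructed in \cite{Ahm}, where $V$ is called $Y'$, are the following.
\[
\xymatrixcolsep{4pc}
\xymatrix{
X\ar@{-->}[r]^{\text{small}}\ar[d]_{dP_4}&Y\ar@{-->}[r]^{\text{square}}\ar[d]_{dP_2}&V\ar[d]_{dP_2}\ar[dr]^{\text{conic bundle}}\\
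\PP^1&\PP^1\ar@{=}[r]&\PP^1&\PP^2}
\]

The threefold $X$ has $29$ moduli, while $h^{1,2}(X)=17$. For Fano orbifolds with a K3 elephant, Brown and Fatighenti \cite{BF} express the difference of these two numbers through $h^0(-K)$ and the singularities. An inequality of the same kind restricts the midpoints of all relevant links, although it does not exclude them. The main work is to classify the cases that remain.

Section~\ref{moduli} proves the auxiliary inequality. Section~\ref{links} draws numerical consequences for fibrations that admit a link. These two sections do not involve $X$. Section~\ref{models} treats the three classes of models and proves Theorem~\ref{main}.

We work over $\C$. ``General'' refers to a nonempty Zariski open set of equations, and we make no claim about special members of the family.

\section{Moduli of terminal Fano threefolds}\label{moduli}

Let $Z$ be a terminal Fano threefold, not necessarily $\Q$-factorial, with basket $\{\frac1{r_i}(1,-1,b_i)\}$. Put
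\[
\kappa=-K_Z^3,\quad h^0=h^0(-K_Z),\quad s(Z)=\sum(r_i-1),\quad h(Z)=\tfrac12\dim W_3H^3(Z_{\rm reg}).
\]
The number $h(Z)$ does not change when curves are removed from $Z_{\rm reg}$. We use Mori's classification of terminal points and the Riemann--Roch formula as given in \cite{YPG}. In particular,
\begin{equation}\label{RR}
\kappa=2h^0-6+\sum\frac{b_i(r_i-b_i)}{r_i},\qquad -K_Z\cdot c_2=24-\sum\Big(r_i-\frac1{r_i}\Big).
\end{equation}

\subsection{A local inequality}
Let $Z'=\{\varphi=0\}\subset\C^4$ be the index one cover of a terminal point of index $r$. Let $f\colon W\to Z'$ be an equivariant log resolution with exceptional divisor $E$ over the origin, and put $N=R^1f_*\Omega^1_W(\log E)$. Subscripts denote weight spaces for $\mu_r$, and $\varpi$ is the weight of a generator of $\omega_{Z'}$.

\begin{lm}\label{local}
One has $\dim N_{-\varpi}\ge\dim N_0$.
\end{lm}

\begin{proof}
By local duality, $N$ is dual to $H^2_E(\Omega^2_W(\log E)(-E))$. By Steenbrink's vanishing theorem \cite{Ste}, this is a quotient of $H^1(Z'\setminus0,\Omega^2)=T^1_{Z'}\otimes\omega_{Z'}$. So, when $\varphi$ is invariant, there is a graded quotient $Q$ of the Tjurina algebra with $\dim N_w=\dim Q_{-w-\varpi}$.

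For type $cA/r$ we have $\varphi=xy+\psi(z^r,u)$, where $z,u$ have weights $1,0$, and $\varpi=1$. Then $Q_{-1}=z^{r-1}Q_0$, and the lemma follows.

For the other types we use an equivariant form of a formula from \cite{NS}. Suppose $\varphi$ is invariant, with Milnor fibre $M$ and link $L$. Then, as representations,
\begin{equation}\label{NS}
[N]+[\overline N]=[H^3(M)]+[H^2(L)].
\end{equation}
Indeed, choose an invariant hypersurface $T_0\subset\PP^4$ whose only singularity is the given germ, and a nearby smooth invariant hypersurface $T_1$. The sheaves $\Omega^1_{T_0}$ and $\Omega^1_{T_1}$ have the same equivariant Euler characteristic, so
\[
[N]=\sum(-1)^q\big([\gr^1_FH^{q+1}(T_1)]-[\gr^1_FH^{q+1}(T_0\setminus0)]\big).
\]
The singularity is rational, so in the last term we may use $IH^{q+1}(T_0)$, and the parts of type $(0,3)$ agree for $T_0$ and $T_1$. Adding the conjugate therefore gives the difference of the Euler characteristics of $IH^*(T_0)$ and $H^*(T_1)$. This is \eqref{NS}.

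\emph{Types $cAx/2$, $cD/2$, $cE/2$ and $cD/3$.} Let $k$ be the number of points in the basket. A generator of $\mu_r$ has $k$ fixed points on $M$, so its trace on $H^3(M)$ is $1-k$. Pull back to $Z'$ an analytic $\Q$-factorialisation of the terminal point, and let $\Theta$ be the exceptional tree of rational curves. The basket is unchanged, so $\Theta$ has at most $k$ fixed points and the trace on $H^2(\Theta)$ is at most $k-1$. The subspace $H^2(\Theta)$ of $H^2(L)=\Cl(Z')\otimes\C$ contains all the invariants. As $r\le3$, the trace on $H^2(L)$ is at most $k-1$ too. Thus \eqref{NS} has nonpositive trace. For $r=2$ this is the assertion.

For $cD/3$ we have $\varpi=2$, and the trace gives $2\dim Q_1\le\dim Q_0+\dim Q_2$. In suitable coordinates $x,y,z,u$ of weights $1,2,2,0$, the section $z=0$ is the $D_4$ point $u^2+x^3+y^3+\dots=0$. So $Q/zQ$ is spanned by $1,x,y,xy$, whence $Q_2=zQ_0+\C y$. Therefore $2\dim Q_1\le2\dim Q_0+1$, as required.

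\emph{Type $cAx/4$.} Write $\varphi=xy-\psi(z,u)$. Here $z,u$ have weights $1,2$, the generator exchanges $x$ and $y$ up to scalars, $\varpi=1$, and $\psi(0,u)$ has odd order $2k-1$. Let $O$ be the local ring of the plane curve $\psi=0$ and $\tilde O$ its normalisation. To $\gamma\in\tilde O$ assign the obstruction in $N$ to finding a logarithmic 1-form on $W$ with residues $\gamma$ and $-\gamma$ along the strict transforms of $x=0$ and $y=0$.

For $\gamma\in O$ such a form is $\gamma(dx/x-dy/y)$. Conversely, average such a form under $(x,y)\mapsto(cx,y/c)$. It becomes $p(z,u)(dx/x-dy/y)$ plus a form pulled back from the plane, with $p$ holomorphic, and residues give $\gamma=p$. So $\tilde O/O$ embeds in $N$. The dimensions agree, by Milnor's formula and \eqref{NS} for the trivial group. Because $x$ and $y$ are exchanged, $N_w=(\tilde O/O)_{w+2}$.

Multiplication by $z$ now gives
\[
\dim N_{-1}-\dim N_0=\dim(O/z)_2-\dim(\tilde O/z)_2=k-1-\dim(\tilde O/z)_2 .
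\]
Consider an orbit of $4$, $2$ or $1$ branches on which $z$ has order $j$. It contributes $4j$, $2j$ or $j$ to $\dim\tilde O/z=2k-1$. Its contribution in weight two is $j$, $\lceil j/2\rceil$ or $\lfloor(j+1)/4\rfloor$, which is at most half as much. Hence $\dim(\tilde O/z)_2\le k-1$.
\end{proof}

\subsection{The count}
The \emph{number of moduli} of an irreducible family is the dimension of its base minus that of a general isomorphism class.

\begin{prop}\label{count}
Suppose a family of terminal Fano threefolds with finite automorphism groups has $m$ moduli. Then its general member $Z$ satisfies
\[
m+h^0+s(Z)\le21+h(Z)-\operatorname{rk}\Cl Z .
\]
\end{prop}

\begin{proof}
Take a general $D\in|-nK_Z|$, with $n$ large and divisible. Let $Z'=\Spec\bigoplus_{i=0}^{n-1}\cO(iK_Z)$ be the cyclic cover branched along $D$. Over a singular point of $Z$ it is a disjoint union of index one covers. Let $f\colon W\to Z'$ be an equivariant log resolution with exceptional divisor $E$. A superscript $(i)$ denotes the eigenspace for the character of $\cO(iK_Z)$.

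The pairs $(Z,D)$ have $m+\dim|D|$ moduli. Their Kodaira--Spencer classes lie in
\[
H^1(Z_{\rm reg},T(-\log D))=H^1(Z'_{\rm reg},\Omega^2)^{(-1)}.
\]
The identification is contraction with a 3-form which is regular on $W$. Generically the covers have a simultaneous resolution, so these classes come from $H^{2,1}(W)^{(-1)}$. Classes supported on $E$ restrict to zero. Hence $m+\dim|D|$ is at most the dimension of the $(2,1)$-part of $W_3H^3(Z'_{\rm reg})^{(-1)}$. By conjugation it is at most $h^2(\Omega^1_W(\log E))^{(1)}$.

By the Lefschetz theorem, $H^2(Z'_{\rm reg})$ embeds in $H^2(D)$, so it is invariant. Thus $H^1(\Omega^1_W(\log E))$ and $H^0(\Omega^2_W(\log E))$ are invariant, and by Serre duality so is $H^3(\Omega^1_W(\log E))$. Writing $\chi_i=\chi(\Omega^1_W(\log E))^{(i)}$, we get
\[
m+\dim|D|\le\chi_1,\qquad\text{while}\qquad\chi_0=h(Z)-\operatorname{rk}\Cl Z .
\]

For isolated rational singularities $R^2f_*\Omega^1_W(\log E)=0$, by \cite{MOP}. The two relevant eigensheaves of $f_*\Omega^1_W(\log E)=\Omega^1_{Z'}$ are the reflexive sheaves $\Omega^{[1]}_Z$ and $\Omega_Z^{[1]}(\log D)(K_Z)$. Since $\chi(\cO_D(K_Z))=\dim|D|$, Lemma~\ref{local} gives
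\[
\chi_1-\chi_0-\dim|D|\le\chi(\Omega_Z^{[1]}(K_Z))-\chi(\Omega_Z^{[1]}).
\]

In Mori's list the equation always has the weight of one of the coordinates. So, in the equivariant $K$-theory of an index one cover, $\Omega^1=\omega+\omega^{j}+\omega^{-j}$, where $jb_i\equiv\pm1\bmod r_i$. The local Riemann--Roch terms are therefore those of three Weil divisors. By \cite{YPG}, the right hand side above equals
\[
-\frac34K_Z\cdot c_2-\frac\kappa2+\sum\Big(-\frac{r_i^2-1}{4r_i}+\frac{r_i-1}{r_i}+\frac{b_i(r_i-b_i)}{2r_i}\Big).
\]
By \eqref{RR} this is $21-h^0-s(Z)$.
\end{proof}

\section{Fibrations that admit a Sarkisov link}\label{links}

Let $\pi\colon U\to T$, with $\dim T>0$, be one end of a Sarkisov link over a point. Then $\rho(U)=2$, and $U$ is isomorphic in codimension one to a $\Q$-factorial terminal threefold $Z$ with $-K_Z$ nef and big. The anticanonical morphism $Z\to\bar Z$ is small. We call the terminal Fano threefold $\bar Z$ the \emph{midpoint}.

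Put $\cE_U=\pi_*\cO(-K_U)$ and $\cM=\frac1n|-nK_U|$, for $n$ large and divisible. We use the same letter $\cM$ on all birational models. It has two basic properties.
\begin{enumerate}[(M1)]
\item A divisor exceptional over $U$ has the same discrepancy for $(U,\cM)$ as for $Z$. In particular, this discrepancy is positive.
\item The restriction of $\cM$ to any prime divisor of $U$ has big moving part.
\end{enumerate}
Let $r$ be the largest index of a point of $Z$, and $R$ the Cartier index of $K_Z$. For Weil divisors $D,D'$ on $Z$ one has $K_Z\cdot D\cdot D'\in\frac1R\Z$. Throughout this section we assume
\begin{equation}\label{star}
h^0+s(Z)\le7 .
\end{equation}

The next lemma recognises a hypersurface from its Hilbert series, in the manner of \cite{Jia}.

\begin{lm}\label{two}
Either $h^0\ge3$, or the two ends of the link are isomorphic.
\end{lm}

\begin{proof}
Since $b_i(r_i-b_i)/r_i\le(r_i-1)/2$ and $\kappa>0$, formulas \eqref{RR} and \eqref{star} give $h^0\ge2$. If $h^0=2$, they leave only the indices $(2,2,2,2,2)$ with $\kappa=\frac12$, and $(2,2,2,3)$ with $\kappa=\frac16$.

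In both cases $\kappa=1/R$. So all members of $|-K_{\bar Z}|$ are integral, and two of them meet in an integral curve. The anticanonical ring is Cohen--Macaulay, so its quotient by the two sections of degree one is a domain. By Riemann--Roch this domain has Hilbert series
\[
\frac{1+t^5}{(1-t^2)^2}\qquad\text{or}\qquad\frac{1+t^9}{(1-t^2)(1-t^6)} .
\]
In a graded domain, two linearly independent elements of equal degree are algebraically independent. Counting dimensions, we see that the even part is a polynomial ring and the odd part is a free module of rank one over it. Hence $\bar Z$ is a double cover of $\PP(1,1,2,2)$ or $\PP(1,1,2,6)$. The covering involution is a reflection of $\Cl(\bar Z)\otimes\Q$, so it exchanges the ends of the link.
\end{proof}

For the rest of this section we also assume $h^0\ge3$. By \eqref{RR} and \eqref{star} we have the following bounds.
\begin{itemize}
\item If $h^0=3$, then $R=2,3,4,5,6$ and $\kappa\le2,\frac43,\frac54,\frac65,\frac53$ respectively. If $R=6$, then $\kappa$ is $\frac76$ or $\frac53$, and $r=3$.
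\item If $h^0=4$, then $r\le4$. Moreover $\kappa\le\frac{19}6$ if $r=3$, and $\kappa=\frac{11}4$ if $r=4$.
\item If $h^0\ge5$ and $r\ge3$, then $R=3$ and $\kappa=\frac{14}3$.
\end{itemize}

\subsection{Del Pezzo fibrations}

\begin{prop}\label{chi}
Suppose $U\to\PP^1$ is a del Pezzo fibration of degree $d$.
\begin{enumerate}[(i)]
\item If $d=2$, then $\chi(\cE_U)\ge3$.
\item If $d=4$, and the five singular quadrics containing the generic fibre are Galois conjugate, then $\chi(\cE_U)\ge1$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $F$ be the fibre class. Let $\mu_j$ be the multiplicities of $\cM$ at its base points on the geometric generic fibre, including infinitely near ones. By (M1), $\mu_j\in\frac1R\Z$ and $\mu_j\le1-\frac1r$. Put $a=K_Z^2\cdot F$ and $b=-K_Z\cdot F^2$. Computing on a resolution of a general $F\subset Z$, and using subadjunction, we get
\[
a=d-\sum\mu_j^2,\qquad a-b\le d-\sum\mu_j,\qquad\text{hence}\quad(r-1)b\ge d-a .
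\]
The Hodge index theorem gives $\kappa b\le a^2$. If $-K_U-jF$ is effective for some $j\ge1$, then $\kappa>ja$ by (M2), so $b<a/j$. In that case
\begin{equation}\label{hodge}
\sum\mu_i<d,\qquad\frac{dj}{j+r-1}<a<\frac\kappa j .
\end{equation}

Let $p_U,p_Z$ be the maps from a common log resolution $W$. Put
\[
\cJ=p_{U*}\cO_W(K_W+\lceil-2p_Z^*K_Z\rceil)\subset\cO_U(-K_U),\qquad\cE'=\pi_*\cJ .
\]
On the generic fibre, $\cJ$ is defined by the multiplier ideal $J$ of $2\cM$. Let $c$ be the colength of $J$. We have $H^0(\cE')=H^0(\cE_U)$, and Kawamata--Viehweg vanishing gives $R^1\pi_*\cJ=0$ and $H^1(\cE')=0$. So the summands of $\cE'$ have degree at least $-1$. Moreover $\cQ=\cE_U/\cE'=\pi_*(\cO(-K_U)/\cJ)$ is a vector bundle of rank $c$ without sections, and
\[
\chi(\cE_U)=h^0-h^1(\cQ).
\]
We may therefore assume $c>0$.

Let $I\subset J$ be the base ideal of $|-K_U|$ on the generic fibre. Consider a geometric point with ideal $\fm$, at which $\cM$ has multiplicity $\mu$. A divisorial valuation $w$ centred there has log discrepancy $A=1+\sum w_j$, and $w(\cM)=\sum w_j\mu_j$, for certain integers $0\le w_j\le w_1=w(\fm)$. A function $\gamma$ lies outside $J$ exactly when $2w(\cM)\ge A+w(\gamma)$ for some $w$. In particular $\mu>\frac12$ at the zeros of $J$, so $r\ge3$. We have
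\begin{equation}\label{val}
w(\cM)\le\mu(A-w_1),\qquad w(\cM)\le w_1\sum\mu_j,\qquad w(\cM)\le w(I).
\end{equation}
The first inequality is inversion of adjunction along a general smooth curve through the point. The first and third show that $J=\cO$ where $I=\fm$, and that $J\supset\fm$ where the integral closure of $I$ contains $\fm^2$.

\emph{The case $d=2$.} Here $\cE'$ has rank at most two and at least three sections. So $-K_U-F$ is effective and $\sum\mu_j<2$. If $\mu\le\frac23$, then \eqref{val} gives $\frac32w(\cM)+\frac12w(\cM)<A$ for all $w$. Hence at a zero of $J$ we have $\mu=1-\frac1r$, with $r=R\in\{4,5\}$.

By \cite{dFEM}, a plane ideal of multiplicity $e$ has log canonical threshold at least $2/\sqrt e$, with equality only if its integral closure is a power of $\fm$. Thus $\sum\mu_j^2>1$. The integers $m_j=r\mu_j$ have maximum $r-1$ and sum less than $2r$. The sum of their squares is $r^2(2-a)$, a multiple of $r$ which exceeds $r^2$. But for $r=4$ this sum is at most $19$, and for $r=5$ it is $32$, $33$ or at most $29$. So $c>0$ is impossible.

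\emph{The case $d=4$.} We first claim that $-K_U-2F$ is not effective. Otherwise \eqref{hodge} and the bounds on $\kappa$ leave only $R=3$ and $2<a<\frac73$, which is impossible.

Next, if $-K_U-F$ is effective then $h^0\ge4$. Indeed, for $h^0=3$ the inequalities \eqref{hodge} leave only $(R,a)=(6,\frac32)$ and $(5,1)$. The integers $m_j=R\mu_j\le4$ then satisfy $\sum m_j\le23$ and $\sum m_j^2=90$, or $\sum m_j\le19$ and $\sum m_j^2=75$. So $\sum m_j(4-m_j)\le2$, and all $m_j$ equal $4$. But $16$ divides neither $90$ nor $75$.

We now bound $\cQ$ from below by differentiating. Let $t$ be a local coordinate on $\PP^1$, and $\xi$ a local generator of $\cO(-K)$ on an index one cover. For local sections $y=\bar y\xi$ and $s=\bar s\xi$ of $\cO(-K_U)$ put
\[
\{y,s\}=\xi(dt\wedge d\bar y\wedge d\bar s)\,\xi .
\]
This is a local section of $\cO(-K_U)$, and modulo $y$ and $s$ it does not depend on $\xi$. We obtain an $\cO_{\PP^1}$-linear map $\bigwedge^2\cE'\to\cQ(2)$.

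Suppose $c=1$. The map is nonzero, since $-K$ is very ample on the generic fibre. If $h^0=3$, then $\cE'=\cO^3\oplus\cO(-1)$ and $\deg\cQ\ge-3$. In all cases $\deg\cQ\ge-4$. Thus $h^1(\cQ)<h^0$.

Suppose $c\ge2$. If the global sections had rank three, then $c=2$ and $I=J$, because the generic fibre contains no line defined over $\C(t)$. This contradicts the remarks after \eqref{val}. By the two claims, the global sections therefore generate $\cO(1)^2$. So $h^0=4$, $r\le4$, $\sum\mu_j<4$, and $I$ is a complete intersection of colength four. By \eqref{val},
\[
\tfrac43w(\cM)+\tfrac23w(\cM)<A+2w_1 ,
\]
so $J\supset\fm^2$ everywhere. At a zero of $J$ the colength of $I$ is at least two. If $J\ne\fm$ there, then $I$ is curvilinear of colength at least three. Hence $c=2$ and $\cE'=\cO(1)^2\oplus\cO(-1)$. Let $s$ generate the last summand.

If $J$ has two zeros, then $I$ has colength two at each. Every hyperplane section of the generic fibre is geometrically integral: otherwise it consists of two conjugate conics or four conjugate lines, which single out one or two singular quadrics. So no member of the pencil $\cO(1)^2$ is singular at both zeros. Thus $\{\cdot,s\}\colon\cO^2\to\cQ(2)$ is injective, and $h^1(\cQ)\le2$.

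If $J$ has a single zero, then $2w(\cM)\ge A+w_1$ for some $w$. By \eqref{val} this forces $\mu=\frac34$. So the only non-Gorenstein point of $Z$ is $\frac14(1,1,3)$, and exactly three exceptional divisors over $Z$ have discrepancy less than one. Since $\sum w_j(2\mu_j-1)\ge1+w_1$, the first three multiplicities equal $\frac34$. These account for all three divisors, which are therefore horizontal. A non-Gorenstein point of $U$ would give a fourth. Thus $U$ is Gorenstein, and $-K_U$ is relatively free \cite{Cor96}.

Let $y$ be a general section of $-K_U-F$. On the generic fibre, the curve $y=0$ is smooth at the zero of $J$, and $s$ vanishes on it to order exactly two. So $\{y,s\}$ spans a line subbundle of $\cQ$ of degree at least $-2$. The quotient is the restriction of $\cO(-K_U)$ to the section $\Sigma$ on which $J$ vanishes. Apply the derivation $\xi(dt\wedge d\bar y\wedge d\,\cdot)$ twice to $\bar s$, multiply by $\xi$, and restrict to $\Sigma$. The result is a nonzero section of $\cO_\Sigma(-K_U+3F)$, independent of $\xi$. So the quotient has degree at least $-3$, and $h^1(\cQ)\le3<h^0$.
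\end{proof}

\subsection{Conic bundles}
Now let $T=S$ be a surface, and suppose $\pi$ has no rational section. By \cite{MP}, $S$ has Du Val singularities of type $A$. It has Picard number one, and $N=-K_S$ is ample. Let $\Delta_S$ be the discriminant curve.

An anticanonical section cuts two points on each conic, and their discriminant defines a quadratic form $q\colon\cE_U\to\cO_S(2N)$. It is anisotropic over $\C(S)$. In codimension one it is unimodular away from $\Delta_S$, and along $\Delta_S$ its elementary divisors have orders $0,1,1$. Also $\det\cE_U\equiv3N-\Delta_S$ and $\pi_*K_U^2\equiv4N-\Delta_S$. Let $\cG\subset\cE_U$ be the reflexive hull of the subsheaf generated by the global sections.

For a mobile Weil divisor $L\ne0$ on $S$, the minimal resolution shows that $L^2\ge\frac12$, with equality only if $2L$ is Cartier. It also shows that $L^2\ge\frac32$ if $h^0(L)\ge3$ and $S\ne\PP^2$. Indeed, a base point of type $A_n$ contributes at least $n/(n+1)$.

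\begin{lm}\label{pencil}
If $h^0=3$, no two linearly independent sections of $\cE_U$ are proportional over $\C(S)$.
\end{lm}

\begin{proof}
Otherwise $-K_U\sim L+D$, with $L$ mobile on $S$ and $D$ effective. Let $D_0\subset D$ be the horizontal component, a bisection. Put $a=K_Z^2\cdot L$ and $b=-K_Z\cdot L^2$. Then $b\ge2(L^2)_S\ge1$, and $\kappa-a\ge K_Z^2\cdot D_0\ge1/R$. On a resolution of $D_0$, apply the Hodge index theorem to the pull-backs of $-K_Z$ and of $L\subset S$. It gives
\[
a-b\ge-K_Z\cdot L\cdot D_0\ge1/\sqrt R .
\]
So $\kappa\ge1+(\lceil\sqrt R\,\rceil+1)/R$. The bounds on $\kappa$ leave only $R=6$, $r=3$, $b=1$ and $a=\frac32$.

A flipping curve of $Z$ on the side of $U$ would increase $b$, so we may take $Z=U$. Also $2L$ is Cartier. Hence at each point of $U$, either $L$ or $-K_U-L$ is Cartier. Then $a-b=-K_U\cdot L\cdot(-K_U-L)$ is an integer, a contradiction.
\end{proof}

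\begin{prop}\label{base}
If $\cG$ has rank two, then $h^0(\det\cG)\ge3$. In all cases, either $3N-\Delta_S$ is nef, or $S=\PP^2$ and $\deg\Delta_S=10$.
\end{prop}

\begin{proof}
Suppose $\cG$ has rank two. If $h^0=3$, then $\bigwedge^2H^0(\cG)$ embeds in $H^0(\det\cG)$, by Lemma~\ref{pencil}. Let $h^0\ge4$. If a general section $s$ is proportional over $\C(S)$ only to its constant multiples, use $s\wedge H^0(\cG)$. Otherwise, take the wedge products of two independent pencils of rank one. Either space has dimension at least three.

If $\cG$ has rank three, a Gram determinant shows that $6N-2\Delta_S$ is effective. In the other cases we claim that $4N-\Delta_S-2L$ is nef for some mobile $L$ with $h^0(L)\ge3$. In rank two this follows from the Gram determinant on $\cG$. In rank one, $-K_U-L$ is effective for such an $L$. With $a,b$ as in the last proof, $\kappa>a$ and $\kappa b\le a^2$ give
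\[
2L^2\le b<a\le(4N-\Delta_S)\cdot L .
\]
This proves the claim, and settles the case $S=\PP^2$. Otherwise $2L-N$ is nef. This is clear on $\PP(1,1,2)$, and on the remaining surfaces $N^2\le6\le4L^2$.
\end{proof}

\section{Birational models of the del Pezzo fibration}\label{models}

\subsection{The three models}
Use the coordinates $y_0,y_1,x_0,\dots,x_4$ of \cite{Ahm}. We grade them so that $y_0,y_1$ have class $H$, the variables $x_3,x_4$ have class $G$, and $x_2,x_1,x_0$ have classes $G+H$, $G+2H$, $G+3H$. After a change of coordinates, $X$ is given by
\begin{equation}\label{X}
f=x_0x_3+x_1(x_2+lx_4)+f_2=0,\qquad g=x_0x_2+x_1^2+g_2=0 .
\end{equation}
Here $l$ is linear in $y$, and $f_2,g_2$ are quadratic forms in $x_2,x_3,x_4$ with coefficients in $\C[y]$. The model $Y$ has the same equations and is fibred by $(x_3:x_4)$. Its only singularity is a point $P_Y$ of type $\frac13(1,1,2)$. Putting $x_2=zx_3$ in $g-zf$ gives
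\begin{equation}\label{V}
V\colon\quad x_1^2-x_1z(zx_3+lx_4)+\Phi=0 ,
\end{equation}
a double cover of $\PP^1_{x_3:x_4}\times\PP^2_{y_0:y_1:z}$. Here $\Phi=g_2-zf_2$ is a general form of bidegree $(2,4)$ with a triple point at $y_0=y_1=x_3=0$. The point $P\in V$ above it has type $xy+z^3+t^3$.

The map $Y\dashrightarrow V$ changes only the fibre $x_3=0$, which we call $F_Y$ and $F_V$ respectively. By \cite{Ahm}, $F_V$ is the divisor of the Kawamata blow up of $P_Y$, and $F_Y$ is that of a $(2,1,1,1)$ blow up of $P$. On all three models $-K=H+G$, and for the fibrations over $\PP^1$ we have
\[
\cE_X=\cO(1)^2\oplus\cO\oplus\cO(-1)\oplus\cO(-2),\qquad\cE_Y=\cO(1)^2\oplus\cO,\qquad\cE_V=\cO(1)^3 .
\]
Their Euler characteristics are $4$, $5$ and $6$.

The scroll contains the flag
\[
\sigma=\{x_1=\dots=x_4=0\}\subset\Lambda=\{x_2=x_3=x_4=0\}\subset\Pi=\{x_3=x_4=0\}.
\]
The section $\sigma$ lies on $X$. Its normal bundle is $\cO(-1)\oplus\cO(-3)$, with coordinates $x_1,x_4$. The line $\Lambda(t)$ is tangent to the fibre $F_t$ of $X$, and is not contained in it.

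The forms $y_0,y_1,x_2$ give a birational morphism $F_Y\setminus P_Y\to\PP^2$. By \eqref{X}, it is obtained by blowing up three points on the line $x_2+l=0$ and six points on the line $x_2=0$, and then deleting these two lines.

Let $\Delta$ be the discriminant of $V\to\PP^2$, and $p=(0:0:1)$. Blow up $p$ to get $\FF_1$, with exceptional curve $\fe$ and ruling $\ff=H-\fe$. Let $C$ be the strict transform of $\Delta$. The surface $\FF_1$ parametrises the quadrics $g-zf$ containing the fibres of $X$, and $\fe$ corresponds to $f$. The generic fibre of $V\to\PP^2$ is the conic of lines through $\sigma$ on such a quadric. So $C$ parametrises the singular quadrics.

The cokernel of the matrix of these quadrics is a line bundle $\cL$ on $C$ whose direct image is $\cE_X$. Thus evaluation at the vertices gives isomorphisms
\[
\theta\colon H^0(\cE_X(j))\to H^0(C,\cL+j\ff).
\]
The adjugate matrix gives $q(s)\in H^0(-2K_{\FF_1}+2j\ff)$ with $q(s)|_C=\theta(s)^2$. On $V$, the map $\theta$ is evaluation at the nodes of the degenerate conics, and $q$ is, up to a constant, the form of Section~\ref{links}. Explicitly, $q(\alpha x_3+\beta x_4)$ is the value of the branch form of $V$ at $(x_3,x_4)=(\beta,-\alpha)$.

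\begin{lm}\label{general}
A general $X$ has the following properties.
\begin{enumerate}[(G1)]
\item Each $F_t$ is smooth or has a single node. If $\sigma(t)$ lies on a line of $F_t$, then $F_t$ is smooth and this line is unique.
\item The branch quartic of $F_V$ has a single cusp. Those of the other fibres of $V\to\PP^1$ are smooth or have a single node.
\item $\Delta$ is an octic whose only singularity is an ordinary triple point at $p$, and $l=0$ is not one of its tangents. So $C$ is smooth and irreducible of genus $18$, and it meets $\fe$ in three points $p_1,p_2,p_3$.
\item The preimage in $V$ of a line in $\PP^2$ has, apart from nodes, at most one singular point, of type $A_2$ or $A_3$.
\item The nine points that define $F_Y$ lie on nine distinct lines through $(0:0:1)$, and none lies on both deleted lines.
\item Let $s$ be a local section of $\cE_X$ with $s(t)\ne0$. Suppose its divisor has multiplicity three at a smooth point $x$ of $F_t$. Then $x\notin\Pi(t)$, and $s$ does not vanish on $\Lambda(t)$. If $\sigma(t)\in T_xF_t$, then $s|_\sigma$ has a simple zero at $t$.
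\item If $p_i$ lies over $t$, then $F_t$ is smooth. No linear form $s\ne0$ vanishing at $\sigma(t)$ gives a binary quartic $q(s)$ that vanishes to order four at $p_i$.
\end{enumerate}
\end{lm}

\begin{proof}
The restriction of $\Phi$ to a fibre with $x_3\ne0$ is an arbitrary quartic through $p$. Its restriction to $\PP^1\times D$, for a line $D$, is an arbitrary form of bidegree $(2,4)$, subject to the triple point if $p\in D$. So (G2)--(G4) follow from Bertini's theorem and the usual count of conditions. For (G4), the lines missing $p$ give at worst $2A_1$ or $A_2$, and those through $p$ give at worst $A_2+A_1$ or $A_3$.

For (G5), put $x_3=0$ and $x_4=1$. The three points are the roots of $f_2|_{x_2=-l}$, and the six are the roots of $(f_2^2+l^2g_2)|_{x_2=0}$. In general these binary forms and $l$ have ten distinct roots.

For the rest, fix $t$. The coefficients of $l,f_2,g_2$ are arbitrary modulo $t^2$. Moreover \eqref{X} is a normal form for an open set of first order families of quartic del Pezzo surfaces with a flag. Here a flag consists of a point, a tangent line, and a plane tangent at that point to the quadric containing the line. It suffices to see that each property fails in codimension at least two. This is clear for (G1).

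For (G6), $x$ is the intersection point of two lines. So a given first order family has finitely many such $x$, and each determines $s$ modulo $t^2$, up to units and $t$ times a tangent hyperplane. Each of the three failures then imposes two conditions on the flag. The only exception occurs when $s(t)$ cuts a double line, and then the node of $F_t$ supplies the second condition.

For (G7), the singularity of $f$ is one condition on $\Lambda(t)$. On a smooth fibre, $q(s)$ determines $s$ up to finitely many choices. So either failure imposes one more condition.
\end{proof}

\subsection{Links over a curve or a surface}
Call a Mori fibre space \emph{known} if it is square birational to one of the three in Theorem~\ref{main}. We use the following results on two-dimensional Mori fibre spaces over $\C(t)$.
\begin{itemize}
\item A del Pezzo surface of degree 2, and a conic bundle with $K^2\le1$, have pliability one \cite{Isk}. (For $K^2=1$, a second conic bundle is the image of the first under the Bertini involution.)
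\item The only models of a del Pezzo surface of degree 4 are the surface itself and the conic bundles obtained by blowing up a rational point \cite{ST}.
\end{itemize}
On a smooth surface dominating $\FF_1$, we write a nef class as $dH-m_0\fe-\sum m_iE_i$, using total transforms. The ramification curve of our generic conic on such a surface is the strict transform of $C$, which we also denote by $C$.

\begin{lm}\label{relative}
If one end of a link over a curve or a surface is known, so is the other.
\end{lm}

\begin{proof}
Links over a surface are square. The conic bundle attached to a section of $X$ has as generic fibre the conic of lines through that section on the generic quadric. By Witt's theorem, this conic does not depend on the section. So the results above settle the links that start from a del Pezzo fibration.

Now start from a known conic bundle whose base is ruled over $\PP^1$, with fibre $\gamma$. If $C\cdot\gamma\ge7$, the generic surface has $K^2\le1$ and we are done. Otherwise $(7K+2C)\cdot\gamma<0$, so $m_0+5\sum m_i<5d$. Also $m_0+\sum m_i=3d-2$. For $d\ge2$ this contradicts $m_0\le d-1$. So $d=1$ and $\gamma=\ff$, and the generic surface is birational to that of $X$.
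\end{proof}

\subsection{The midpoint of a link}
From now on, $U\to T$ is a known Mori fibre space which is an end of a link over a point. We use the notation of Section~\ref{links}. Our first aim is to prove \eqref{star}.

Suppose $T=\PP^1$. Identify the generic fibre of $U$ with that of a model $X_0\in\{X,V,Y\}$. Call a fibre $F$ of $X_0$, with local equation $t$, \emph{modified} if it is exceptional over $U$. In that case let $\nu$ be the valuation of the reduced fibre of $U$. Let $k$ be its discrepancy over $X_0$, let $e=\nu(t)$, and let $\lambda>0$ be the discrepancy of $F$ for $(U,\cM)$. The pair $(X_0,\cM-\sum\lambda F)$ is crepant to $(U,\cM)$, so
\[
\cM\equiv-K_{X_0}+\sum\lambda F,\qquad\nu(\cM)=k+\lambda e .
\]

We will use the following property of lines $\Gamma$ in the fibres of $V\to\PP^1$. On such a fibre $H\sim\Gamma+\Gamma'$, and $\Gamma'^2<0$ by (G2). Hence
\begin{equation}\label{line}
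H-\Gamma\text{ is not big, and }H-m\Gamma\text{ is not pseudo-effective for }m>1 .
\end{equation}

\begin{lm}\label{centre}
One can choose $X_0$ so that the centres of the valuations $\nu$ lie in its smooth locus. In degree 2 they are then points, at which the fibres of $X_0$ are smooth.
\end{lm}

\begin{proof}
Only degree 2 needs an argument. By \eqref{line} and (M1), $\cM$ has multiplicity at most one along every curve of $V$. The same holds at a node of a fibre, as one sees by intersecting with a general member of $|H|$ through it. Since $\nu(\cM)>k$, neither can be a centre.

Suppose $P$ is a centre. Then some extremal extraction centred at $P$ has negative discrepancy for $(V,\cM)$ \cite{Cor95}. By \cite{CM}, the only such extractions are the two weighted blow ups $(2,1,1,1)$ and $(1,2,1,1)$. The covering involution exchanges them, so we may assume that the divisor is $F_Y$. Then $F_V$ has positive discrepancy for $(Y,\cM)$. By \cite{Kaw}, it is the only extremal extraction whose centre contains $P_Y$. So $(Y,\cM)$ is canonical near $P_Y$, and we take $X_0=Y$.

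It remains to exclude curves in $F_Y\setminus P_Y$. Such a curve comes from a plane curve of degree $d$ whose multiplicities add up to $d$ on each of the two deleted lines. Take a general conic through the two points of least multiplicity on each line. Its transform has anticanonical degree two, and meets the curve with intersection number at least $\max(d,2)$. So $\cM$ has multiplicity at most one along the curve.
\end{proof}

Now blow up the successive centres of $\nu$ until it becomes a divisor. The multiplicities of $\cM$ along these centres do not increase. For $(X_0,\cM-\sum\lambda F)$, the last divisor has discrepancy zero, while $F$ and all the earlier ones have positive discrepancy. It follows that \emph{all these multiplicities exceed one}.

\begin{lm}\label{rational}
All fibres of $U\to\PP^1$ are rational.
\end{lm}

\begin{proof}
Otherwise some centre is an irrational curve. Let $\Gamma$ be the first one. The components of the fibre at that stage meet in rational curves, so $\Gamma$ lies on only one component $E$. Make a finite base change, so that the generic fibre acquires a pencil of conics, and normalise. This keeps the threefold smooth at the generic point of $\Gamma$, and does not lower the multiplicity of $\cM$ there. The pencil gives a rational map to a ruled surface $B$. Blow up $B$ until $E$ dominates a curve $B_1\subset B$, which is necessarily rational.

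The preimage of a horizontal curve of $B$ is fibred in rational curves over the base. So all its vertical curves are rational, and it cannot contain $\Gamma$. Hence every function on $B$ which is a unit along $B_1$ is a unit along $\Gamma$. This means that the map is defined at the generic point of $\Gamma$, and sends $\Gamma$ onto $B_1$. Its degree on $\Gamma$ is at least two. A general conic near a general point of $B_1$ therefore meets $\cM$ with multiplicity at least $2\operatorname{mult}_\Gamma\cM>2$. But $\cM$ has degree two on conics.
\end{proof}

\begin{prop}\label{midpoint}
For general $X$, every link over a point with a known end satisfies \eqref{star}.
\end{prop}

\begin{proof}
First, $h(\bar Z)\le17$. If $T=\PP^1$, then by Lemma~\ref{rational} and the Gysin sequence, removing fibres does not change $W_3H^3(U_{\rm reg})$. What remains is isomorphic in codimension one to an open subset of $X$, and $b_3(X)=34$ by \cite{Ahm}. If $T$ is a surface, remove finitely many points so that the conic bundle becomes standard. In the Leray spectral sequence, the only contribution of weight three to $H^3$ is the anti-invariant cohomology of the double cover of $C$. It has dimension $34$.

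Next we count the moduli of $X$. The branch forms of \eqref{V} depend on $37$ parameters, and the stabiliser of a point of $\PP^1\times\PP^2$ has dimension $8$. So $V$ has at least $29$ moduli. The curve $C$ determines $V$ up to finitely many choices, as follows. By the Castelnuovo--Severi inequality, $C$ has gonality five and $|\ff|$ is its only $g^1_5$. The relations $3H=K_C-2\ff$ and $2(\cL-\ff)=4H$ leave finitely many possibilities for $H$ and $\cL$. Finally $h^0(C,H)=3$ and $h^0(\cL-\ff)=2$, and the products of the sections of $\cL-\ff$ are the restrictions of the three quartic coefficients of the branch form.

The curve $C$ has Clifford index three, so the Prym map has injective differential at its double cover \cite{LS}. Thus the Prym varieties have at least $29$ moduli. They are indecomposable and are not Jacobians \cite{Mum}. By \cite{Bea,CG}, the Prym variety is therefore a factor of the intermediate Jacobian of every smooth model of $X$. In particular $X$ is not rational, so $\operatorname{Aut}\bar Z$ is finite.

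Terminal Fano threefolds are bounded \cite{KMMT}. Consider those that violate \eqref{star} and have finite automorphism group, class group of rank two, and $h\le17$. They form finitely many families, each with at most $28$ moduli by Proposition~\ref{count}. The $17$-dimensional principally polarised factors of the intermediate Jacobians of their functorial resolutions form a constructible set of dimension at most $28$. The Prym variety of a general $X$ avoids it.
\end{proof}

By Lemma~\ref{two}, we may assume from now on that $h^0\ge3$.

\subsection{Del Pezzo fibrations of degree 2}
Near a modified fibre, $\cE_U$ consists of the rational sections $s$ of $\cE_{X_0}$ with $\nu(s)\ge k$. Choose a local basis $s_i$ of $\cE_{X_0}$ such that multiples of the $s_i$ by powers of $t$ form a basis of $\cE_U$. Order it so that the numbers $\nu_i=\nu(s_i)$ do not increase. Then
\begin{equation}\label{drop}
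\chi(\cE_U)=\chi(\cE_{X_0})-\sum_Fv_F,\qquad v_F=\sum_i\Big\lceil\frac{k-\nu_i}e\Big\rceil .
\end{equation}
If the centre is a smooth point $x$ of $F$, then $k>e$. Moreover, by inversion of adjunction,
\begin{equation}\label{adj}
\nu(D)\le k+1-e\quad\text{whenever $(F,D|_F)$ is log canonical at $x$.}
\end{equation}
If no fibre is modified, then $U\cong X_0$.

\begin{prop}\label{dP2}
If $U\to\PP^1$ has degree 2, then it is isomorphic to $V\to\PP^1$ or $Y\to\PP^1$.
\end{prop}

\begin{proof}
By Proposition~\ref{chi} and \eqref{drop}, it suffices to show that $v_F\ge3$ for $F=F_Y$, and $v_F\ge4$ for all other modified fibres. By Lemma~\ref{centre} the centre is a smooth point $x\in F$. We have $\nu_3=0$, which contributes $\lceil k/e\rceil\ge2$.

On $F_Y$, the $s_i$ cut total transforms of lines. These have normal crossings, so $\nu_1\le k$. The map to $\PP^2$ has nonzero differential at $x$, so one of $s_1,s_2$ is a unit or is smooth at $x$. Hence $\nu_2<k$ and $v_F\ge3$.

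On the other fibres, each $s_i$ cuts a curve with at worst an $A_3$ point at $x$, and two such curves have intersection number two. So $s_1s_2=0$ has at worst an $A_3$ or $D_6$ point, and its log canonical threshold is at least $\frac35$. By \eqref{adj},
\[
v_F\ge\Big\lceil\frac ke\Big\rceil+\frac k{3e}+\frac53\Big(1-\frac1e\Big).
\]
This exceeds three unless $e=1$ and $k=2$. In that case $\nu$ is the ordinary blow up and $\operatorname{mult}_x\cM>2$, which contradicts $H^2=2$.
\end{proof}

\subsection{Del Pezzo fibrations of degree 4}
By (G1), all quadrics containing a fibre $F$ of $X$ have rank at least four, and no plane cuts a double line on $F$. Let $x$ be a smooth point of $F$. The second fundamental form shows that the general tangent hyperplane section has a node at $x$. It also shows that a section of multiplicity greater than two consists of two distinct lines through $x$ and a conic which is smooth at $x$. Thus every pencil of hyperplane sections has a member which is log canonical at $x$, and every section has threshold at least $\frac12$ there.

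\begin{lm}\label{lattice}
A modified fibre of $X$ has $v_F\ge2$. If $v_F\le3$, then $\nu$ is either the blow up of a line, or the blow up of a smooth point of $F$ with $(\nu_i)=(3,2,1,1,0)$.
\end{lm}

\begin{proof}
\emph{Suppose the centre is a curve $\Gamma$.} Projection from a vertex outside $F$ writes $-K_F$ as the sum of two free pencils of conics. So the coefficient of $\Gamma$ in $\cM|_F$ is at most two. Since it exceeds one, $\deg\Gamma\le2$. A conic meets its residual conics in a scheme of length two, so $\cM$ has multiplicity at most one along it. Hence $\Gamma$ is a line.

The conormal bundle of $X$ in the scroll, twisted by $-K_X$, restricts to $\cO(-1)^2$ on $\Gamma$. So no $s_i$ is singular along $\Gamma$, and $\nu_i\le k$ for all $i$. Also $\nu_4=\nu_5=0$, so $v_F\ge2\lceil k/e\rceil$. If $k\le e$, all successive centres lie on the strict transforms of $F$. A second centre would make the coefficient of $\Gamma$ in $\cM|_F$ greater than two. So $\nu$ is the blow up of $\Gamma$.

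\emph{Suppose the centre is the node of $F$.} At least four of the $s_i$ are units or define smooth surfaces there, and each contributes at least one. If the fifth is singular, its quadratic part is a quadric of the pencil with a hyperbolic plane removed. It has rank at least two, so inversion of adjunction on a general surface through the node gives $\nu_i\le k$. Thus $v_F\ge4$.

\emph{Suppose the centre is a smooth point $x$ of $F$.} Put $k'=k+1-e$. By \eqref{adj} and the remarks above, $\nu_1\le2k'$ and $\nu_2\le k'$. The span of $s_1,s_2,s_3$ has a member which is not singular at $x$. The span of $s_1,\dots,s_4$ has a member transverse to it, or a unit. So $\nu_3+\nu_4\le k'$. Also $\nu_5=0$. Hence
\[
v_F\ge\lceil k/e\rceil+4(1-1/e)+(2k'-\nu_1)/e .
\]
This is at least four if $e\ge2$ or $k\ge4$. Let $e=1$. If $k=3$, then $\nu$ is the blow up of a curve in the first exceptional plane. Here $\nu_1=6$ would force $s_1|_F$ to have a triple tangent, so again $v_F\ge4$. If $k=2$, then $\nu_1\le3$ and $v_F\ge3$, with equality only for $(\nu_i)=(3,2,1,1,0)$.
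\end{proof}

\begin{prop}\label{dP4}
If $U\to\PP^1$ has degree 4, then it is isomorphic to $X\to\PP^1$.
\end{prop}

\begin{proof}
Since $C$ is irreducible, Proposition~\ref{chi} and \eqref{drop} give $\sum v_F\le3$. So if $U\not\cong X$, exactly one fibre $F=F_t$ is modified, in one of the two ways of Lemma~\ref{lattice}.

\emph{The blow up of a point $x$.} Here $\chi(\cE_U)=1$, so $\operatorname{Hom}(\cE_U,\cO(-2))$ has dimension at least two. It is the space of $\phi\in\operatorname{Hom}(\cE_X,\cO)$ such that $\phi(s_1),\dots,\phi(s_4)$ vanish at $t$ to orders at least $3,2,1,1$. The vector $\phi(t)$ lies in $\Pi(t)$ and is proportional to $x$, so it is zero by (G6). Write $\phi=t\psi$ with $\psi\in\operatorname{Hom}(\cE_X,\cO(-1))$. Then $\psi(t)\in\Lambda(t)\cap T_xF$, and $\psi(s_1)$ vanishes to order two.

By (G6), $s_1$ has only one zero on $\Lambda(t)$. So some solution $\psi\ne0$ has $\psi(t)=0$, that is, $\psi=t\sigma$. It follows that this zero is $\sigma(t)$. A second solution is then $\sigma$ times a linear form which does not vanish at $t$. So $\sigma(t)\in T_xF$, and $s_1|_\sigma$ has a multiple zero. This contradicts (G6).

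\emph{The blow up of a line $\Gamma$.} Here $\cM\equiv-K_X+\lambda F$ has multiplicity $1+\lambda$ along $\Gamma$, and $\cM\cdot\sigma=\lambda-2$. There are three cases.

First suppose $\Gamma$ meets $\sigma$. Since $\Gamma\ne\Lambda(t)$, the strict transform of $\sigma$ on the blow up of $\Gamma$ has normal bundle $\cO(-2)\oplus\cO(-3)$. The degree of $\cM$ on it is $-3$. So $\operatorname{mult}_\sigma\cM\ge1$, contrary to (M1).

Next suppose $\Gamma$ meets $\Pi$ but not $\sigma$. Then $\Gamma$ lies in a member of $|G|$. By (G5), every component of $F\cap\{x_3=0\}$ meets $\sigma$, so this member is not $x_3=0$. Thus $\Gamma$ is a line in a fibre of $V\to\PP^1$ which is also a divisor on $U$. On that fibre, $\cM$ has class $(1+\lambda)H$ and fixed part at least $(1+\lambda)\Gamma$. This contradicts (M2) and \eqref{line}.

Finally suppose $\Gamma\cap\Pi=\emptyset$. Let $w$ be the valuation of $F$ at $\sigma(t)$ with weights $1,3$ on $x_1,x_4$. Expand a member of $n\cM$ along $\sigma$. The coefficient of $x_1^ix_4^j$ is a form of degree $n(\lambda-2)+i+3j$, so
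\[
w(\cM|_F)\ge2-\lambda .
\]
On the minimal resolution $\tilde F$, projection from $\Gamma$ is a birational morphism $\rho\colon\tilde F\to\PP^2$. Let $\tilde\Gamma$ be the scheme-theoretic preimage of $\Gamma$. Then $\rho^*\cO(1)=-K_{\tilde F}-\tilde\Gamma$ and $K_{\tilde F/\PP^2}\sim\rho^*\cO(2)-\tilde\Gamma$. Hence, for a general member of $\cM$,
\[
\cM|_{\tilde F}=(1+\lambda)\tilde\Gamma+\lambda K_{\tilde F/\PP^2}+\rho^*D ,
\]
where $D$ is effective of degree $1-2\lambda$. By (G1), $w(K_{\tilde F/\PP^2})\le1$, and $w$ is obtained from $\PP^2$ by blowing up three or four successive points of a smooth branch. A hyperplane with $w\ge3$ contains $\Pi(t)$, so it does not contain $\Gamma$. Thus the first three points are not collinear. A general conic through the points now gives $w(D)\le2\deg D$. So $2-\lambda\le2-3\lambda$, a contradiction.
\end{proof}

\subsection{Conic bundles}
Let $U\to S$ be square birational to $V\to\PP^2$, and identify the generic conics.

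\begin{lm}\label{bases}
Either $S$ is the given plane, or $S=\PP(1,1,2)$ is obtained from $\FF_1$ by an elementary transformation at some $p_i$, followed by the contraction of $\fe$. In the second case $\deg\Delta_S=12$.
\end{lm}

\begin{proof}
We use Proposition~\ref{base} on a smooth surface dominating $S$ and $\FF_1$. If $S\cong\PP^2$, the class of a line has nonpositive product with $10K+3C$. So $m_0+7\sum m_i\le6d$, while $m_0+\sum m_i=3d-3$ and $m_0\le d-1$. This forces $d=1$.

Otherwise consider the class $N$. From $N\cdot(3K+C)\le0$ we get $2\sum m_i\le d$, with equality only if the points with $m_i>0$ lie on $C$. Since $K+N$ is effective, $d\ge3$ and $m_0\le d-2$. Therefore
\[
8\ge N^2=-K\cdot N=3d-m_0-\sum m_i\ge\tfrac32d+2 .
\]
If $d=3$, then $S$ is the anticanonical model of the plane blown up in one or two points, and its Picard number exceeds one. So $d=4$, $m_0=2$ and $\sum m_i=2$. As $N^2=8$, there is a single further point, which has multiplicity two and lies on $C$. Since $S$ has Picard number one, this point lies on $\fe$.
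\end{proof}

\begin{lm}\label{witt}
After an automorphism of the generic conic, $H^0(-K_U)\subset H^0(-K_V)$.
\end{lm}

\begin{proof}
Let $s\in H^0(-K_U)$. Its value $\theta(s)$ at the nodes is a rational section of $\cL$, with $\theta(s)^2=q(s)|_C$. We claim that $\theta(s)=\theta(s')$ and $q(s)=q(s')$ for a unique $s'\in H^0(-K_V)$.

Let $S=\PP^2$. Then $q(s)$ is a sextic, so $\theta(s)\in H^0(\cL+\fe)$. The values of $\theta(s)/\theta(zx_4)$ at $p_1,p_2,p_3$ have equal squares. By (G3), $\theta(x_3)$ has simple zeros at the $p_i$. So $\theta(s)\theta(x_3)\in H^0(K_C+2\fe)$ is a differential with at most simple poles. The residue theorem gives a linear relation between the three values, with nonzero coefficients independent of $s$. Applied to $zx_4$, it shows that the coefficients add up to zero. Hence the three values are equal. Subtracting a multiple of $\theta(zx_4)$ leaves an element of $H^0(\cL)=H^0(-K_X)\subset H^0(-K_V)$. This defines $s'$. The sextics $q(s)$ and $q(s')$ agree on $\Delta$, so they are equal.

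Let $S=\PP(1,1,2)$, and let $p_i$ lie over $t$. Then $q(s)$ has at most a double pole along the fibre of $\FF_1$ over $t$. As a section of $-2K_{\FF_1}+2\ff$, it has multiplicity at least four at $p_i$. So $\theta(s)=\theta(s'')$ for some $s''\in H^0(\cE_X(1))$, and $q(s)=q(s'')$ because they agree on $C$. Every section of $\cE_X(1)$ vanishes on $\sigma$, so (G7) gives $s''(t)=0$. Take $s'=s''/t$.

The map $s\mapsto s'$ is linear and preserves $q$. Since $q$ is anisotropic, it extends to an isometry between the $\C(S)$-spans. By Witt's theorem it is induced, up to sign, by an element of $\mathrm{SO}(q)$. This is the automorphism group of the generic conic.
\end{proof}

The sections of $-K_V$ generate the orthogonal summand $\cO(1)^2$ of its direct image on $\PP^2$. A space of such sections of rank one has dimension at most three. By Lemma~\ref{pencil}, $\cG$ therefore has rank two. By Proposition~\ref{base}, $h^0(\det\cG)\ge3$.

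\begin{prop}\label{conic}
The conic bundle $U\to S$ is isomorphic to $V\to\PP^2$.
\end{prop}

\begin{proof}
Suppose $S=\PP(1,1,2)$. Then $\deg\det\cG\ge2$, and the Gram determinant shows that $4N-\Delta_S-2\det\cG$ is effective. So this class is zero. It follows that $\cG$ is an orthogonal summand of $\cE_U$, and that both have Cartier determinant.

Pull back to the double cover $\C^2$ of a neighbourhood of the vertex. Then $U$ becomes a conic bundle in the projectivisation of the reflexive pull-back of $\cE_U$. If some global section were nonzero at the origin, the two determinants would force $\mu_2$ to act trivially on the central fibre. Then $U$ would be singular along a curve. So every $q(s)$ vanishes at the vertex, which means that the sextic $q(s)$ has a triple point at $p$. By \eqref{V}, this holds only for $s$ in the span of $y_0x_3$, $y_1x_3$ and $zx_3+lx_4$. This contradicts Lemma~\ref{pencil}.

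So $S=\PP^2$, and $\cG\subset\cO(1)^2$ has degree at least one. We compare the direct images $\cE_U$ and $\cE$ of $\cO(-K_U)$ and $\cO(-K_V)$ at the generic point of a plane curve $D$. For $D=\Delta$ they agree, since both consist of the vectors on which $q$ is regular.

For $D\ne\Delta$ both are unimodular. So, after completion, they have bases $(u_0,u_1,u_2)$ and $(t^ju_0,u_1,t^{-j}u_2)$, where $u_0,u_2$ is a hyperbolic pair orthogonal to $u_1$ and $t$ is an equation of $D$. The summand $\cO(1)^2\subset\cE$ is unimodular, so its intersection with $\cE_U$ has colength $j$. This intersection contains $\cG$. Thus $\sum j\deg D\le1$. If all $j$ vanish, then $U\cong V$.

Otherwise $U$ is obtained, in codimension one, by the elementary transformation of $V$ along a section $\Gamma$ over a line $D$. On $V$ we then have $\cM\equiv G+(1+\lambda)H$ and $\operatorname{mult}_\Gamma\cM=1+\lambda$, where $\lambda>0$ by (M1). At least three independent sections of $H+G$ vanish on $\Gamma$, so $G\cdot\Gamma\le1$. If $G\cdot\Gamma=0$, then $\Gamma$ is a line in a fibre of $V\to\PP^1$, and (M2) contradicts \eqref{line}.

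Let $G\cdot\Gamma=1$, and let $\Gamma'$ be the image of $\Gamma$ under the covering involution. Take the preimage of $D$ in $V$ and resolve its nodes. Let $\Theta$ be the sum of the exceptional curves that meet $\Gamma$. On this surface $K=-G$ and $H+G\sim\Gamma+\Gamma'+\Theta$. By (G4) and adjunction, $\Gamma'^2\le0$. The threefold $V$ is smooth at the nodes, so the restriction of $\cM$ contains $(1+\lambda)(\Gamma+\Theta)$. The residual class is $(1+\lambda)\Gamma'-\lambda G$. It is not effective, since $\Gamma'^2\le0$, $G$ is nef and $G\cdot\Gamma'=1$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The three Mori fibre spaces have different generic fibres, so no two are square birational. By \cite{Cor95}, it remains to show that if one end $U\to T$ of a Sarkisov link is known, then so is the other. For links over a curve or a surface this is Lemma~\ref{relative}.

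For a link over a point, Proposition~\ref{midpoint} and Lemma~\ref{two} show that either the two ends are isomorphic or $h^0\ge3$. In the second case, Propositions~\ref{dP2}, \ref{dP4} and \ref{conic} show that $U\to T$ is one of $X\to\PP^1$, $Y\to\PP^1$, $V\to\PP^1$ and $V\to\PP^2$. The 2-ray game on $U$ is unique. It joins the first of these to the second, and the third to the fourth. All four are known.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ahm} H. Ahmadinezhad, \emph{On pliability of del Pezzo fibrations and Cox rings}, J. Reine Angew. Math. \textbf{723} (2017), 101--125.

\bibitem{Ale} V. A. Alekseev, \emph{On conditions for the rationality of three-folds with a pencil of del Pezzo surfaces of degree 4}, Mat. Zametki \textbf{41} (1987), 724--730.

\bibitem{Bea} A. Beauville, \emph{Vari\'et\'es de Prym et jacobiennes interm\'ediaires}, Ann. Sci. \'Ecole Norm. Sup. \textbf{10} (1977), 309--391.

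\bibitem{BF} G. Brown and E. Fatighenti, \emph{Hodge numbers and deformations of Fano 3-folds}, arXiv:1707.00653.

\bibitem{CG} C. H. Clemens and P. A. Griffiths, \emph{The intermediate Jacobian of the cubic threefold}, Ann. of Math. \textbf{95} (1972), 281--356.

\bibitem{Cor95} A. Corti, \emph{Factoring birational maps of threefolds after Sarkisov}, J. Algebraic Geom. \textbf{4} (1995), 223--254.

\bibitem{Cor96} A. Corti, \emph{Del Pezzo surfaces over Dedekind schemes}, Ann. of Math. \textbf{144} (1996), 641--683.

\bibitem{CM} A. Corti and M. Mella, \emph{Birational geometry of terminal quartic 3-folds. I}, Amer. J. Math. \textbf{126} (2004), 739--761.

\bibitem{CPR} A. Corti, A. Pukhlikov and M. Reid, \emph{Fano 3-fold hypersurfaces}, Explicit birational geometry of 3-folds, Cambridge Univ. Press, 2000, 175--258.

\bibitem{dFEM} T. de Fernex, L. Ein and M. Musta\c{t}\u{a}, \emph{Multiplicities and log canonical threshold}, J. Algebraic Geom. \textbf{13} (2004), 603--615.

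\bibitem{Gri} M. M. Grinenko, \emph{Birational automorphisms of a three-dimensional double cone}, Sb. Math. \textbf{189} (1998), 991--1007.

\bibitem{Isk} V. A. Iskovskikh, \emph{Factorization of birational mappings of rational surfaces from the point of view of Mori theory}, Uspekhi Mat. Nauk \textbf{51} (1996), no.~4, 3--72.

\bibitem{Jia} C. Jiang, \emph{Characterizing terminal Fano threefolds with the smallest anti-canonical volume}, preprint, 2022.

\bibitem{Kaw} Y. Kawamata, \emph{Divisorial contractions to 3-dimensional terminal quotient singularities}, Higher-dimensional complex varieties, de Gruyter, 1996, 241--246.

\bibitem{KMMT} J. Koll\'ar, Y. Miyaoka, S. Mori and H. Takagi, \emph{Boundedness of canonical $\Q$-Fano 3-folds}, Proc. Japan Acad. Ser. A \textbf{76} (2000), 73--77.

\bibitem{LS} H. Lange and E. Sernesi, \emph{Quadrics containing a Prym-canonical curve}, J. Algebraic Geom. \textbf{5} (1996), 387--399.

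\bibitem{MP} S. Mori and Yu. Prokhorov, \emph{On $\Q$-conic bundles}, Publ. Res. Inst. Math. Sci. \textbf{44} (2008), 315--369.

\bibitem{Mum} D. Mumford, \emph{Prym varieties. I}, Contributions to analysis, Academic Press, 1974, 325--350.

\bibitem{MOP} M. Musta\c{t}\u{a}, S. Olano and M. Popa, \emph{Local vanishing and Hodge filtration for rational singularities}, arXiv:1703.06704.

\bibitem{NS} Y. Namikawa and J. H. M. Steenbrink, \emph{Global smoothing of Calabi--Yau threefolds}, Invent. Math. \textbf{122} (1995), 403--419.

\bibitem{Oka} T. Okada, \emph{Birational Mori fiber structures of $\Q$-Fano 3-fold weighted complete intersections, II}, J. Reine Angew. Math. \textbf{738} (2018), 73--129.

\bibitem{Puk} A. V. Pukhlikov, \emph{Birational automorphisms of three-dimensional algebraic varieties with a pencil of del Pezzo surfaces}, Izv. Ross. Akad. Nauk Ser. Mat. \textbf{62} (1998), 123--164.

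\bibitem{YPG} M. Reid, \emph{Young person's guide to canonical singularities}, Proc. Sympos. Pure Math. \textbf{46} (1987), 345--414.

\bibitem{ST} C. Shramov and A. Trepalin, \emph{Birational geometry of del Pezzo surfaces of degree 4}, arXiv:2512.19660.

\bibitem{Ste} J. H. M. Steenbrink, \emph{Vanishing theorems on singular spaces}, Ast\'erisque \textbf{130} (1985), 330--341.

\end{thebibliography}

\end{document}
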